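\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\idm}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title{Localization by spans via an explicit homotopy}
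\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Nuiten states that inverting a pullback-stable class of maps in an $\infty$-category amounts to group-completing the mapping categories of an $(\infty,2)$-category of spans. We prove this by checking the universal property directly, without first computing the mapping spaces of the localization. The argument rests on a single homotopy, induced by a map of finite posets.
\end{abstract}

\maketitle

\section{Introduction}
When a class $W$ of maps in an $\infty$-category $\cC$ is inverted, every span
\[
c\xleftarrow{\ w\ } e\xrightarrow{\ p\ } d,\qquad w\in W,
\]
gives rise to a map $pw^{-1}$ in $\cC[W^{-1}]$. If $W$ is stable under pullback, as are the trivial fibrations in a category of fibrant objects or the hypercovers of Lie groupoids, such spans can be composed. They then form an $(\infty,2)$-category $\Span(\cC,W)$, and Nuiten \cite[Theorem 4.8]{Nui} proved that inverting its $2$-cells produces a Segal space model for $\cC[W^{-1}]$.

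His proof starts by computing the mapping spaces of $\cC[W^{-1}]$. One characterizes $\Map_{\cC[W^{-1}]}(c,-)$ among space-valued functors on $\cC$, assembles the spans out of $c$ into a cocartesian fibration, and shows that its fibrewise group completion inverts $W$ and has the characterizing property. A comparison with the spans in $\cC[W^{-1}]$ then takes care of composition. The characterization can now be replaced by Cisinski's calculus of fractions \cite[Theorem 7.2.8]{Cis}, of which Arakawa, Carranza and Kapulkin have given a short proof \cite[Theorem 2.2]{ACK}; one must still verify its hypothesis and make the comparison. Arakawa and Cnossen \cite{AC} derive formulas of the same type from Mazel-Gee's theorem on the Rezk nerve \cite{MG} and Quillen's Theorem~B. As Nuiten points out, his theorem also follows from the deeper $2$-categorical universal property of spans \cite{GR, Mac}.

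This note gives a proof that uses none of these results, and involves no presheaves on $\cC$ or fibrations over it. The idea is to drop the requirement that spans be composed by pullback, which makes no difference after group completion. In the resulting larger simplicial object, the left leg of a span defines a homotopy from its apex to its source, given in all degrees by formula \eqref{eq:h}. The universal property follows formally from this homotopy. The description of the mapping spaces then comes out as a corollary.

Several ingredients are known. The enlarged object is an edgewise analogue of Kan's functor $\mathrm{Ex}$ \cite{Kan}, a marked version of which is used by Carranza, Kapulkin and Lindsey \cite{CKL} to compute localizations in the presence of a calculus of fractions. Lemma \ref{lem:tw} is a variant for simplicial spaces of \cite[Tag 048K]{Ker}. Lurie uses twisted arrows in a similar way to treat the case where $W$ consists of the equivalences \cite[Tag 049L]{Ker}. Raptis and Steimle \cite[Section 5]{RS} relate the localization of any relative $\infty$-category to the span category of its double category of squares; this appears to cover the case $m=0$ of Proposition \ref{prop:main}, for which we claim no novelty. Our verification of the Segal condition is the usual one \cite{Hau, Nui}. What we add is the homotopy \eqref{eq:h}, which handles chains of $2$-cells of every length at once, and the resulting proof of Nuiten's theorem.

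Section \ref{sec:tw} contains the one general lemma we need. In Section \ref{sec:relative} we construct the homotopy, for an arbitrary relative $\infty$-category. Pullbacks enter only in Section \ref{sec:hyper}, where we deduce Nuiten's theorem (Theorem \ref{thm:main}).

\subsection*{Conventions}
Our $\infty$-categories are small quasicategories, $\Map(\cA,\cB)$ is the maximal Kan complex in $\Fun(\cA,\cB)$, and $\cS$ is the $\infty$-category of spaces. Simplicial spaces are objects of $\Fun(\mathbf{\Delta}^{\op},\cS)$, so that all limits, colimits and Segal conditions are homotopy invariant. By \cite{Rez, JT}, the nerve $\cA\mapsto\Map([\bullet],\cA)$ is a fully faithful functor from $\infty$-categories to simplicial spaces, with a left adjoint $L$. We identify an $\infty$-category with its nerve. Its group completion (Kan fibrant replacement) is then
\[
|\cA|\simeq\colim_{[m]\in\mathbf{\Delta}^{\op}}\Map([m],\cA),
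\]
since both sides are left adjoint to the inclusion of spaces into $\infty$-categories.

\section{Localizations and twisted arrows}\label{sec:tw}
In this section we explain how a map out of a simplicial space can be specified on its edgewise subdivision. First we fix what it means to present a localization.

\begin{definition}
A \emph{relative $\infty$-category} $(\cC,W)$ consists of an $\infty$-category and a set of arrows that includes the equivalences and is closed under homotopy and composition. A map of simplicial spaces $\cC\to X$ \emph{presents the localization} if, for every $\infty$-category $\cD$, restriction identifies $\Map(X,\cD)$ with the union of those components of $\Map(\cC,\cD)$ whose points invert $W$. Equivalently, $\cC\to LX$ is equivalent to the localization functor $\gamma\colon\cC\to\cC[W^{-1}]$. If $X$ is also a Segal space, it is a \emph{Segal space model} for $\cC[W^{-1}]$.
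\end{definition}

For a finite nonempty linear order $I$, let $\Sigma_I$ be the poset of intervals in $I$ under reverse inclusion. Its elements are the pairs $(i,j)$ with $i\leq j$, and $(i,j)\leq(i',j')$ means that $i\leq i'\leq j'\leq j$. We write $\Sigma_n=\Sigma_{[n]}$, and call the arrows $(i,j)\to(i,j')$ \emph{vertical}.

\begin{construction}
Let $\tau\colon\mathbf{\Delta}\to\mathbf{\Delta}$ be the functor
\[
\tau[k]=[k]\star[k]^{\op}=\{0<\dots<k<\bar k<\dots<\bar 0\}.
\]
For a simplicial space $X$, put $(\Tw X)_k=X_{\tau[k]}$. The inclusions $[k]\subseteq\tau[k]$ induce a natural map $\pi\colon\Tw X\to X$. A monotone map $\alpha\colon\tau[k]\to[n]$ is the same as a chain $a\mapsto(\alpha(a),\alpha(\bar a))$ in $\Sigma_n$. Hence $\Tw[n]=\Sigma_n$, with $\pi(i,j)=i$.
\end{construction}

\begin{lemma}\label{lem:tw}
For a simplicial space $X$ and an $\infty$-category $\cD$, the map
\[
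\pi^*\colon\Map(X,\cD)\longrightarrow\Map(\Tw X,\cD)
\]
is an inclusion of components. A map $F$ lies in its image if and only if, for each simplex $x\colon[n]\to X$, the functor $F\circ\Tw(x)\colon\Sigma_n\to\cD$ inverts the vertical arrows.
\end{lemma}
\begin{proof}
For $X=[n]$, the map $\pi$ has the section $\sigma(i)=(i,n)$, and the vertical arrows $(i,n)\to(i,j)$ form a natural transformation $\sigma\pi\to\idm$. So $\sigma^*$ is inverse to $\pi^*$ on the functors that invert vertical arrows.

A general $X$ is the colimit of its simplices, and $\Tw$ preserves colimits because they are computed levelwise. The fibre of $\pi^*$ over $F$ is therefore the limit of the corresponding fibres over the $F\circ\Tw(x)$. Each of these is empty or contractible. The limit is contractible if all of them are, and empty otherwise.
\end{proof}

\section{Spans in relative $\infty$-categories}\label{sec:relative}
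Fix a relative $\infty$-category $(\cC,W)$. We will show that diagrams of spans, with no pullback condition imposed, always present $\cC[W^{-1}]$.

\begin{construction}\label{con:E}
Let $E_n\subseteq\Fun(\Sigma_n,\cC)$ be the following subcategory. Its objects are the functors that send vertical arrows into $W$. Its arrows are the natural transformations that are equivalences at every $(i,i)$. The $E_n$ form a simplicial $\infty$-category $E$, and precomposition with $(i,j)\mapsto i$ defines a map $u\colon\cC\to E$.

For $m\geq0$, let $E^m$ be the simplicial space $[n]\mapsto\Map([m],E_n)$. Thus $E^m_n$ is the union of the components of $\Map(\Sigma_n\times[m],\cC)$ whose points $x$ satisfy:
\begin{itemize}
\item[(a)] each arrow $x(i,j,t)\to x(i,j',t)$ lies in $W$;
\item[(b)] each arrow $x(i,i,t)\to x(i,i,t')$ is an equivalence.
\end{itemize}
We again write $u\colon\cC\to E^m$ for precomposition with $(i,j,t)\mapsto i$.
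\end{construction}

\begin{proposition}\label{prop:main}
For every $m\geq 0$, the map $u\colon\cC\to E^m$ presents the localization.
\end{proposition}
\begin{proof}
Write $X=E^m$ and let $q\colon X\to LX$ be the unit. A $k$-simplex of $\Tw X$ is a diagram $\Sigma_{\tau[k]}\times[m]\to\cC$. Restricting it along $a\mapsto(a,\bar a,0)$ gives a $k$-simplex of $\cC$, and this defines the diagonal in
\[
\xymatrix@C=3.5pc{
\Tw\cC\ar[r]^{\Tw(u)}\ar[d]_{\pi} & \Tw X\ar[d]^{\pi}\ar[dl]_{\ev}\\
\cC\ar[r]_u & X.
}
\]
The square and the upper triangle commute by construction. The main point is that the lower triangle commutes after composing with $q$.

\smallskip
\emph{Step 1: $qu$ inverts $W$.} Let $w\colon e\to c$ be in $W$. Consider the spans
\[
u(w)=(e=e\to c),\qquad v=(c\leftarrow e=e),\qquad s=(c\leftarrow e\to c),
\]
in which each arrow is $w$, as edges of $X$ that are constant in $t$. An upward closed subset $U\subseteq\Sigma_2$ gives a $2$-simplex of $X$, by composing its indicator function $\Sigma_2\to[1]$ with $w\colon[1]\to\cC$. Three of these simplices have the following edges:
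\[
\begin{array}{c|ccc}
U & 01 & 12 & 02\\ \hline
\{(1,1)\} & u(w) & v & \idm_e\\
\{(0,0),(2,2)\} & v & u(w) & s\\
\Sigma_2\setminus\{(0,2)\} & \idm_c & \idm_c & s
\end{array}
\]
So in $LX$ we have $v\circ u(w)\simeq\idm_e$ and $u(w)\circ v\simeq s\simeq\idm_c$.

\smallskip
\emph{Step 2: $qu\circ\ev\simeq q\pi$.} For a monotone map $\varepsilon\colon[k]\to[1]$, define
\begin{equation}\label{eq:h}
h_\varepsilon\colon\Sigma_k\times[m]\to\Sigma_{\tau[k]}\times[m],\qquad
h_\varepsilon(a,b,t)=
\begin{cases}
(a,\bar a,0)&\text{if }\varepsilon(a)=0,\\
(a,b,t)&\text{if }\varepsilon(a)=1.
\end{cases}
\end{equation}
This is monotone, since for $a\leq a'$ the element $(a,\bar a,0)$ lies below both $(a',\bar{a}',0)$ and $(a',b',t')$. The arrows in (a) and (b) do not change the first coordinate, so $h_\varepsilon$ sends each of them either to an identity or to itself. Precomposition with $h_\varepsilon$ therefore maps $X_{\tau[k]}$ to $X_k$. Formula \eqref{eq:h} is strictly natural in $([k],\varepsilon)\in\mathbf{\Delta}/[1]$, so we obtain a map of simplicial spaces
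\[
H\colon\Tw X\times[1]\longrightarrow X,\qquad H(x,\varepsilon)=x\circ h_\varepsilon.
\]
It restricts to $u\circ\ev$ at $0$ and to $\pi$ at $1$.

At a vertex $x$ of $\Tw X$, the component of $H$ is the edge of $X$ given by
\[
t\longmapsto\big(x(0,\bar0,0)=x(0,\bar0,0)\to x(0,0,t)\big).
\]
By (b), the maps $x(0,0,0)\to x(0,0,t)$ identify this edge with $u(w)$, where $w$ is the arrow $x(0,\bar0,0)\to x(0,0,0)$. By (a), $w$ lies in $W$. Step 1 now shows that the map $\Tw X\to\Fun([1],LX)$ adjoint to $qH$ lands in the full subcategory of equivalences. On that subcategory the source and target functors are equivalent, so $qu\circ\ev\simeq q\pi$.

\smallskip
\emph{Step 3: conclusion.} By Step 1 there is a functor $g\colon\cC[W^{-1}]\to LX$ with $g\gamma\simeq qu$. For an $n$-simplex $x$ of $X$, the functor $\ev\circ\Tw(x)\colon\Sigma_n\to\cC$ is $x(-,-,0)$, which sends vertical arrows into $W$. So Lemma \ref{lem:tw} gives a functor $r\colon LX\to\cC[W^{-1}]$ with $rq\pi\simeq\gamma\circ\ev$. Then
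\begin{align*}
gr\circ q\pi&\simeq g\gamma\circ\ev\simeq qu\circ\ev\simeq q\pi,\\
rg\circ\gamma\pi&\simeq rqu\pi= rq\pi\circ\Tw(u)\simeq\gamma\circ\ev\circ\Tw(u)=\gamma\pi.
\end{align*}
We may cancel $\pi$ by Lemma \ref{lem:tw}, and then $q$ and $\gamma$ by their universal properties. Hence $gr\simeq\idm$ and $rg\simeq\idm$.
\end{proof}

\begin{corollary}\label{cor:E}
The map $\cC\to|E|$ to the levelwise group completion of $E$ presents the localization.
\end{corollary}
\begin{proof}
We have $|E|\simeq\colim_m E^m$ under $\cC$, so $\Map(|E|,\cD)\simeq\lim_m\Map(E^m,\cD)$. By Proposition \ref{prop:main}, restriction to $\cC$ identifies this cosimplicial diagram with the constant diagram on the space of functors $\cC\to\cD$ inverting $W$. As $\mathbf{\Delta}$ is weakly contractible, the limit is that same space.
\end{proof}

\section{Spans in $\infty$-categories with hypercovers}\label{sec:hyper}
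It remains to compare $E$ with the $(\infty,2)$-category of spans, whose definition we take from \cite[Definition 3.1 and Construction 4.5]{Nui}.

\begin{definition}
A relative $\infty$-category $(\cC,W)$ is an \emph{$\infty$-category with hypercovers} if pullbacks of maps in $W$ along arbitrary maps exist and lie in $W$. In this case, let $\Span(\cC,W)_n\subseteq E_n$ be the full subcategory of those $x$ for which the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
x(i,j)\ar[r]\ar[d] & x(i',j)\ar[d]\\
x(i,j')\ar[r] & x(i',j')
}}
\end{equation}
is cartesian whenever $i<i'\leq j'<j$. These form a simplicial subobject $\Span(\cC,W)$ of $E$, through which $u$ factors.
\end{definition}

\begin{theorem}[Nuiten]\label{thm:main}
For every $\infty$-category with hypercovers $(\cC,W)$, the map
\[
\cC\xrightarrow{\ u\ }\Span(\cC,W)\longrightarrow|\Span(\cC,W)|
\]
exhibits its target as a Segal space model for $\cC[W^{-1}]$.
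\end{theorem}

The comparison with $E$ needs no separate argument. It comes from the Kan extension that is ordinarily used to check the Segal condition (cf.\ \cite{Hau} and \cite[Lemmas 4.6 and 4.7]{Nui}).

\begin{lemma}\label{lem:kan}
For $n\geq1$, the Segal map $\rho\colon E_n\to Z_n:=E_1\times_{E_0}\dots\times_{E_0}E_1$ has a fully faithful right adjoint with essential image $\Span(\cC,W)_n$.
\end{lemma}
\begin{proof}
Let $\Lambda_n\subseteq\Sigma_n$ consist of the intervals of length at most $1$. Then $Z_n$ is the subcategory of $\Fun(\Lambda_n,\cC)$ cut out by the same conditions as $E_n$, and $\rho$ is restriction. Recall that right Kan extensions along full inclusions exist when the pointwise limits do, and can be formed in stages \cite[Section 4.3.2]{HTT}.

We extend $z\in Z_n$ to $\Sigma_n$ by induction on the length of intervals, keeping the vertical arrows in $W$. The value at $(i,j)$, for $j-i\geq2$, is to be a limit over the proper subintervals of $(i,j)$. Each of these is contained in a smallest member of the cospan $(i,j-1)\to(i+1,j-1)\leftarrow(i+1,j)$. The inclusion of this cospan is thus a left adjoint, and the limit reduces to
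\begin{equation}\label{eq:pullback}
z(i,j)\simeq z(i,j-1)\times_{z(i+1,j-1)}z(i+1,j).
\end{equation}
Since $z(i+1,j)\to z(i+1,j-1)$ is in $W$, the pullback exists and $z(i,j)\to z(i,j-1)$ is in $W$. The other new vertical arrows are composites of maps in $W$. So the right Kan extension $Rz$ exists and lies in $E_n$.

For $x\in E_n$, restriction identifies the space of natural transformations $x\to Rz$ with that of natural transformations $\rho x\to z$. This matches the arrows of $E_n$ with those of $Z_n$, as $\Lambda_n$ contains every $(i,i)$. Hence $R$ is right adjoint to $\rho$, and it is fully faithful because the counit $\rho Rz\to z$ is an equivalence. Its essential image consists of the diagrams satisfying \eqref{eq:pullback} for all $j-i\geq 2$. By pasting, these are the diagrams in which all squares \eqref{eq:square} are cartesian.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
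Write $S=\Span(\cC,W)$, so that $S_n=E_n$ for $n\leq1$. By Lemma \ref{lem:kan}, the composite $S_n\subseteq E_n\to Z_n$ is an equivalence; that is, $S$ satisfies the Segal condition. Since $\rho$ has an adjoint, $|E_n|\to|Z_n|$ is an equivalence as well. Hence $|S|\to|E|$ is a levelwise equivalence, and $\cC\to|S|$ presents the localization by Corollary \ref{cor:E}.

Finally, $|S|$ inherits the Segal condition from $S$, because $S_0$ is a Kan complex and group completion preserves homotopy pullbacks over any Kan complex $K$. Indeed, for quasicategories $\cA$ and $\cB$ over $K$, the simplicial set $\cA\times_K\Fun([1],K)\times_K\cB$ computes the homotopy pullback both in the Joyal model structure and, by right properness, in the Kan--Quillen model structure.
\end{proof}

The formula for mapping spaces \cite[Corollary 3.14]{Nui}, on which the original proof is built, is now a consequence.

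\begin{corollary}
For objects $c,d$ of an $\infty$-category with hypercovers, $\Map_{\cC[W^{-1}]}(c,d)$ is the group completion of the $\infty$-category of spans $c\leftarrow e\to d$ with left leg in $W$.
\end{corollary}
\begin{proof}
This $\infty$-category is the fibre of $S_1\to S_0\times S_0$ over $(c,d)$. As the base is a Kan complex, its group completion is the mapping space from $c$ to $d$ in the Segal space $|S|$. Applying $L$ to a Segal space does not change its mapping spaces \cite[Theorem 7.7]{Rez}.
\end{proof}

\begin{remark}
The diagram $x\circ h_\varepsilon$ need not have cartesian squares, even when $x$ does. This is the reason for passing from $\Span(\cC,W)$ to $E$: the Segal condition holds in the former, the homotopy lives in the latter, and group completion identifies the two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACK} K.~Arakawa, D.~Carranza and K.~Kapulkin, \emph{Derived mapping spaces of $\infty$-categories}, arXiv:2509.10288.

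\bibitem{AC} K.~Arakawa and B.~Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870.

\bibitem{CKL} D.~Carranza, K.~Kapulkin and Z.~Lindsey, \emph{Calculus of fractions for quasicategories}, arXiv:2306.02218.

\bibitem{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Volume I}, American Mathematical Society, 2017.

\bibitem{Hau} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018).

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007).

\bibitem{Kan} D.~M.~Kan, \emph{On c.s.s.\ complexes}, Amer. J. Math. 79 (1957).

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{Ker} J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

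\bibitem{Mac} A.~W.~Macpherson, \emph{A bivariant Yoneda lemma and $(\infty,2)$-categories of correspondences}, Algebr. Geom. Topol. 22 (2022).

\bibitem{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).

\bibitem{Nui} J.~Nuiten, \emph{Localizing $\infty$-categories with hypercovers}, arXiv:1612.03800.

\bibitem{RS} G.~Raptis and W.~Steimle, \emph{The span-squares adjunction}, arXiv:2606.10052.

\bibitem{Rez} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\end{thebibliography}

\end{document}
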